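\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generalized Plateaued Functions with Totally Non-Affine Walsh Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Walsh support of a generalized $s$-plateaued function from $V_n$ to $\Z_{p^k}$ can be written as a matrix with $n$ columns. Answering a problem of Hod\v{z}i\'{c} \emph{et al.}, Wang and Fu \cite{WangFu} gave constructions in which fewer than $n-s$ columns, and possibly none, are affine functions. This property depends on the basis and on the order of the rows. For fixed $s$ and large $n$, their constructions always regain affine columns when these choices are changed. In this paper, we construct Walsh supports that have no affine column for any basis and any order. Equivalently, the function has no nonzero linear structure and its autocorrelation never vanishes. Firstly, we extend the generalized indirect sum of \cite{WangFu} to blocks whose spectra may overlap. Secondly, we use this extension to construct such functions for every prime $p$, every $k\geq 1$, every $n\geq 40$ and every $s$ with $1\leq s\leq n-2\log_p n-15$, subject only to the necessary condition that $n+s$ is even when $p^k=2$. Finally, we prove that the term $2\log_p n$ is asymptotically optimal.
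\end{abstract}

\section{Introduction}
Bent functions, defined by Rothaus \cite{Rothaus} in the Boolean case and by Kumar \emph{et al.} \cite{Kumar} in general, have Walsh transforms of constant modulus. Zheng and Zhang \cite{Zheng} allowed the transform to vanish on part of the space and obtained plateaued functions. Mesnager \emph{et al.} \cite{MTQ} extended this notion to functions from an $n$-dimensional vector space $V_n$ over $\F_p$ to $\Z_{p^k}$. The Walsh support of a generalized $s$-plateaued function has $p^{n-s}$ elements. In the simplest examples it is an affine subspace, and it is natural to ask how far from an affine subspace it can be.

Tarannikov \cite{Tarannikov} constructed Boolean plateaued functions whose Walsh supports have size $4^h$ and any affine rank from $2h$ to $2^{h+1}-2$. A theorem of Sanyal \cite{Sanyal} bounds this rank by $O(h2^h)$. Hod\v{z}i\'{c} \emph{et al.} \cite{Hodzic} wrote the Walsh support as a matrix and read its columns as functions of $n-s$ variables. Their constructions have at least $n-s$ affine columns, and their Open Problem 2 asks for constructions with fewer. Wang and Fu \cite[Theorems 2--4]{WangFu} answered this problem for every prime and gave examples in which no column is affine. They also obtained a $p$-ary generalization \cite[Theorem 5]{WangFu} of Carlet's indirect sum \cite{Carlet}. More recently, Wang \emph{et al.} \cite{Partitions} constructed plateaued partitions that generate functions without nonzero linear structures, and C.~Wang \emph{et al.} \cite{Families} gave explicit maximum families of disjoint spectra Boolean plateaued functions without nonzero linear structures. In terms of the matrix, the absence of linear structures excludes the constant columns, but not the other affine columns.

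The number of affine columns is not an invariant of the function. A linear change of variables replaces the columns by linear combinations of them, and a balanced column becomes affine once the rows are reordered. We call a Walsh support \emph{totally non-affine} if it has no affine column for any basis and any order. For $k=1$, this means that no derivative of the function in a nonzero direction is balanced or constant. We show that Theorems 2, 4 and 5 of \cite{WangFu} never give such a support, and that Theorem 3 of \cite{WangFu} does not give one when $n\geq p^s$. We have not found in the literature any family with totally non-affine supports for fixed $s$ and unbounded $n$.

In this paper, we solve this invariant form of the problem for almost all parameters. Firstly, we prove an indirect sum whose blocks need neither separated variables nor disjoint spectra (Theorem \ref{thm:sum}). It contains the generalized indirect sum of \cite{WangFu}. Secondly, we use it to construct generalized $s$-plateaued functions with totally non-affine Walsh supports whenever
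\[
n\geq 40,\qquad 1\leq s\leq n-2\log_p n-15,
\]
with $n+s$ even if $p^k=2$ (Theorems \ref{thm:main} and \ref{thm:range}). This is our main result. It includes the case $p=2$, $k\geq 2$, $n+s$ odd, which the spectral constructions of \cite{WangFu} exclude. Finally, we show that such functions do not exist for $s>n-2\log_p n+2\log_p(6\lceil\log_2 n\rceil)$ (Theorem \ref{thm:bound} and Corollary \ref{cor:threshold}).

The remaining sections are arranged in the following way. Section II fixes the notation. Section III defines the invariant and estimates it for the earlier constructions. Section IV presents the extended indirect sum, and Section V presents the main construction. Section VI proves the nonexistence result, and Section VII concludes the paper.

\section{Preliminaries}
Let $p$ be a prime, $k\geq 1$ and $\zeta_q=e^{2\pi\sqrt{-1}/q}$. The inner product $\langle\cdot,\cdot\rangle$ of $V_n$ is the dot product on $\F_p^n$, the trace form on $\F_{p^n}$, and the sum of the inner products of the factors on a direct product. We write $\one_A$ for the indicator function of a set $A$. For $u:V_n\to\mathbb{C}$, $A\subseteq V_n$ and $a\in V_n$, put
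\[
\widehat{u}(w)=\sum_{v\in V_n}u(v)\zeta_p^{-\langle w,v\rangle},\qquad
\chi_a(A)=\sum_{w\in A}\zeta_p^{\langle a,w\rangle}.
\]
For a linear subspace $L$ we have $\widehat{\one_L}=|L|\one_{L^\perp}$ and $\chi_a(L^\perp)=|L^\perp|\one_L(a)$.

The Walsh transform of $f:V_n\to\Z_{p^k}$ is $W_f=\widehat{\zeta_{p^k}^{f}}$, and its Walsh support is $S_f=\{w:W_f(w)\neq 0\}$. The function $f$ is \emph{generalized $s$-plateaued} if $|W_f(w)|=p^{\frac{n+s}{2}}$ on $S_f$, and \emph{generalized bent} if moreover $s=0$. Parseval's identity gives $|S_f|=p^{n-s}$. If $p^k=2$, then $W_f$ is integer valued, so $n+s$ is even. By Fourier inversion, the autocorrelation of a generalized $s$-plateaued function satisfies
\begin{equation}\label{eq:auto}
\Delta_f(a):=\sum_{v\in V_n}\zeta_{p^k}^{f(v+a)-f(v)}=p^{-n}\sum_{w\in V_n}|W_f(w)|^2\zeta_p^{\langle a,w\rangle}=p^s\chi_a(S_f).
\end{equation}
A vector $a$ is a \emph{linear structure} of $f$ if $f(v+a)-f(v)$ is constant, that is, if $|\Delta_f(a)|=p^n$. The functions $f(\Theta v+b)+p^{k-1}\langle c,v\rangle+\gamma$, with $\Theta$ linear and invertible, are called \emph{equivalent} to $f$. Their Walsh supports are the images of $S_f$ under invertible affine maps.

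We need the following simplest plateaued functions.

\begin{lemma}\label{lem:label}
Let $\eps\in\{0,1\}$, with $\eps=0$ if $p^k=2$. For every $\eps$-dimensional affine subspace $\Lambda$ of $V_n$ there is a generalized $(n-\eps)$-plateaued function $f_\Lambda:V_n\to\Z_{p^k}$ with Walsh support $\Lambda$.
\end{lemma}
\begin{proof}
For $\Lambda=\{w\}$, take $f_\Lambda(v)=p^{k-1}\langle w,v\rangle$. For $\Lambda=w+\F_p\lambda$, take $f_\Lambda(v)=p^{k-1}\langle w,v\rangle+\kappa(\langle\lambda,v\rangle)$. Here $\kappa(t)=p^{k-1}t^2$ if $p$ is odd, and $\kappa(0)=0$, $\kappa(1)=2^{k-2}$ if $p=2$. In both cases $\zeta_{p^k}^{\kappa(t)}=\sum_{j\in\F_p}c_j\zeta_p^{jt}$ with $|c_j|=p^{-1/2}$. Hence $W_{f_\Lambda}$ equals $p^nc_j$ at $w+j\lambda$ and vanishes elsewhere.
\end{proof}

\section{Affine columns of Walsh supports}
In this section, we formulate the problem of \cite{Hodzic} in a way that does not depend on coordinates.

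Let $f$ be generalized $s$-plateaued, where $s<n$. Choose a basis $a_1,\dots,a_n$ of $V_n$ and an order $S_f=\{w_x:x\in\F_p^{n-s}\}$. The $i$-th \emph{column} of $S_f$ is the function $x\mapsto\langle a_i,w_x\rangle$. The matrices of \cite{Hodzic,WangFu} correspond to the canonical basis of $\F_p^n$.

Call $a\in V_n$ \emph{balanced} if $w\mapsto\langle a,w\rangle$ takes all values of $\F_p$ equally often on $S_f$. By \eqref{eq:auto}, this happens exactly when $\Delta_f(a)=0$. The same map is constant on $S_f$ exactly when $a$ is a linear structure of $f$. Let $\nu(f)$ be the largest dimension of a subspace all of whose nonzero vectors are balanced. Equivalent functions have the same value of $\nu$.

\begin{lemma}\label{lem:nu}
The number $\nu(f)$ is the maximum, over all bases and orders, of the number of affine columns with linearly independent linear parts. Moreover, the following statements are equivalent.

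(1) No column of $S_f$ is affine, for any basis and any order.

(2) $\nu(f)=0$ and $f$ has no nonzero linear structure.

(3) $0<|\Delta_f(a)|<p^n$ for all $a\neq 0$.
\end{lemma}
\begin{proof}
A nonconstant affine function is balanced. So $j$ affine columns with independent linear parts give $\nu(f)\geq j$. Conversely, suppose that $a_1,\dots,a_j$ are independent and all nonzero vectors in their span are balanced. By Fourier inversion, $w\mapsto(\langle a_1,w\rangle,\dots,\langle a_j,w\rangle)$ takes all values of $\F_p^j$ equally often on $S_f$. Hence $j\leq n-s$, and $S_f$ can be ordered so that these columns are the first $j$ coordinate functions. The equivalences follow, since every nonzero vector belongs to a basis.
\end{proof}

\begin{definition}
The Walsh support $S_f$ is \emph{totally non-affine} if the statements (1)--(3) of Lemma \ref{lem:nu} hold.
\end{definition}

We recall the supports obtained in \cite{WangFu}. In Theorems 2, 3 and 4 of that paper,
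\begin{equation}\label{eq:old}
S_f=\{(t(x),\,G(t(x))+L(x)):x\in V_{n-s}\}
\end{equation}
for maps $t:V_{n-s}\to\F_p^s$ and $G:\F_p^s\to\F_p^{n-s}$ and a linear isomorphism $L:V_{n-s}\to\F_p^{n-s}$. In Theorem 4, $G$ is affine. In Theorem 2, $x=(x_1,x_2)$ has two halves of equal dimension, and $G(t(x))=\Theta t(x)+G'(x_2)$ for a matrix $\Theta$ and a map $G'$. In Theorem 5, the function is defined on a product $V_{n_1}\times V_{n_2}$. By \cite[(25)]{WangFu}, its support is $\bigcup_{b\in V_{n_2}}S_b\times\{b\}$, where all the sets $S_b$ have size $p^{n_1-s}$.

\begin{proposition}\label{prop:old}
(1) If $S_f$ has the form \eqref{eq:old}, then $\nu(f)\geq n-p^s+1$.

(2) The functions of Theorems 2, 4 and 5 of \cite{WangFu} satisfy $\nu(f)\geq\frac{n-s}{2}$, $\nu(f)=n-s$ and $\nu(f)\geq n_2$, respectively.
\end{proposition}
\begin{proof}
For $a=(\alpha,\beta)\in\F_p^s\times\F_p^{n-s}$, the corresponding column of \eqref{eq:old} is
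\[
\psi_a(x)=\alpha\cdot t(x)+\beta\cdot G(t(x))+\beta\cdot L(x).
\]

(1) The vectors $a$ for which $\tau\mapsto\alpha\cdot\tau+\beta\cdot G(\tau)$ is constant on $\F_p^s$ form a subspace of codimension at most $p^s-1$. A nonzero vector of this subspace has $\beta\neq 0$, so $\psi_a$ is a nonconstant affine function.

(2) For Theorem 2, take $\alpha=-\Theta^T\beta$. Then $\psi_a(x)=\beta\cdot L(x)+\beta\cdot G'(x_2)$. The vectors $\beta$ for which $\beta\cdot L$ depends only on $x_1$ form a subspace of dimension $\frac{n-s}{2}$, and $\psi_a$ is balanced for each nonzero $\beta$ in it. For Theorem 4, the same choice with $\Theta$ the linear part of $G$ works for all $\beta\neq 0$. For Theorem 5, every vector $(0,b)$ with $b\neq 0$ is balanced.
\end{proof}

\begin{remark}
When $n<p^s$, Proposition \ref{prop:old} makes no assertion about Theorem 3 of \cite{WangFu}. For fixed $s$ and $n\to\infty$, however, all three spectral constructions give $\nu(f)=n-O(1)$.
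\end{remark}

\section{An indirect sum with overlapping spectra}
In this section, we give the secondary construction used in the rest of the paper.

A nonzero function $u:V_n\to\mathbb{C}$ is called a \emph{block of amplitude} $\lambda>0$ if its nonzero values are $p^k$-th roots of unity and $|\widehat{u}|$ takes no value other than $0$ and $\lambda$. We denote the support of $u$ by $A(u)$ and the support of $\widehat{u}$ by $B(u)$. Assembling a function from such pieces is an old idea. Compare the building blocks of Davis and Jedwab \cite{DJ}, the admissible functions of \cite{MTQ} and the partitions into affine subspaces of \cite{KLT}.

\begin{theorem}\label{thm:sum}
Let $u_c$ $(c\in I)$ be blocks of amplitudes $\lambda_c$ whose supports partition $V_n$. Let $f_c:V_n\to\Z_{p^k}$ be generalized $s_c$-plateaued functions. Suppose that

(a) $\lambda_c^2p^{s_c}=p^{2n+s}$ for all $c\in I$;

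(b) the map $(c,w,b)\mapsto w+b$, where $c\in I$, $w\in S_{f_c}$ and $b\in B(u_c)$, is injective.

\noindent Then $\zeta_{p^k}^{F}=\sum_{c\in I}\zeta_{p^k}^{f_c}u_c$ defines a generalized $s$-plateaued function $F:V_n\to\Z_{p^k}$. Its Walsh support is $\bigcup_{c}(S_{f_c}+B(u_c))$, and
\begin{equation}\label{eq:sum}
\chi_a(S_F)=\sum_{c\in I}\chi_a(S_{f_c})\,\chi_a(B(u_c)),\qquad a\in V_n.
\end{equation}
\end{theorem}
\begin{proof}
At each point exactly one $u_c$ is nonzero, so $F$ is well defined. By the convolution formula,
\[
W_F(v)=p^{-n}\sum_{c\in I}\ \sum_{w+b=v}W_{f_c}(w)\widehat{u_c}(b).
\]
By (b), at most one term is nonzero, and there is one exactly when $v\in\bigcup_c(S_{f_c}+B(u_c))$. In that case $|W_F(v)|=p^{-n}p^{\frac{n+s_c}{2}}\lambda_c=p^{\frac{n+s}{2}}$ by (a). Equation \eqref{eq:sum} also follows from (b).
\end{proof}

\begin{remark}\label{rem:contains}
Theorem \ref{thm:sum} contains Theorem 5 of \cite{WangFu}. There $g_0,\dots,g_t$ are bent functions on $V_{n_2}$ with duals $g_i^*$. Put $P=(g_0-g_i)_{1\leq i\leq t}$ and $P^*=(g_0^*-g_i^*)_{1\leq i\leq t}$. The hypothesis of that theorem reads $W_{g_0-j\cdot P}(b)=W_{g_0}(b)\zeta_p^{-j\cdot P^*(b)}$ for all $j\in\F_p^t$. The function constructed is $f_{P(y)}(x)+p^{k-1}g_0(y)+g(P(y))$, where the $f_c$ are generalized $s$-plateaued on $V_{n_1}$. For $c$ in the image of $P$, let $u_c(x,y)=\zeta_{p^k}^{g(c)}\zeta_p^{g_0(y)}\one_{P^{-1}(c)}(y)$. Since $\one_{P^{-1}(c)}=p^{-t}\sum_j\zeta_p^{j\cdot(c-P)}$, we obtain
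\[
\widehat{u_c}(a,b)=p^{n_1}\one_{\{0\}}(a)\,\zeta_{p^k}^{g(c)}W_{g_0}(b)\,\one_{(P^*)^{-1}(c)}(b).
\]
Viewed on $V_{n_1}\times V_{n_2}$, the function $f_c$ is generalized $(s+n_2)$-plateaued with support $S_{f_c}\times\{0\}$. So (a) and (b) hold. In this special case the sets $B(u_c)$ partition the subspace $\{0\}\times V_{n_2}$, which is what forces $\nu(F)\geq n_2$. The sets $B(u_c)$ used below overlap and span different subspaces.
\end{remark}

The indicator function of a coset of a subspace $T$ of codimension $m$ is a block of amplitude $p^{n-m}$, with $B(u)=T^\perp$. The next lemma gives further blocks of the same amplitude. It uses the cancellation behind Dillon's partial spread construction \cite{Dillon}.

\begin{lemma}\label{lem:pencil}
Let $L_\alpha$ $(\alpha\in X)$ be distinct subspaces of $V_n$ of codimension $m$, where $|X|$ is a positive multiple of $p$. Suppose that $L_\alpha\cap L_{\alpha'}=K$ and $L_\alpha+L_{\alpha'}=E$ for all $\alpha\neq\alpha'$. Let $\theta:X\to\F_p$ be balanced. Then $u=\sum_{\alpha\in X}\zeta_p^{\theta(\alpha)}\one_{L_\alpha}$ is a block of amplitude $p^{n-m}$, with
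\[
A(u)=\bigcup_{\alpha\in X}(L_\alpha\setminus K),\qquad B(u)=\bigcup_{\alpha\in X}(L_\alpha^\perp\setminus E^\perp),
\]
and
\begin{equation}\label{eq:pencil}
\chi_a(B(u))=p^m\sum_{\alpha\in X}\one_{L_\alpha}(a)-|X|\,|E^\perp|\,\one_E(a).
\end{equation}
\end{lemma}
\begin{proof}
On $K$ we have $u=\sum_\alpha\zeta_p^{\theta(\alpha)}=0$, and a point outside $K$ lies in at most one $L_\alpha$. The same argument applies to $\widehat{u}=p^{n-m}\sum_\alpha\zeta_p^{\theta(\alpha)}\one_{L_\alpha^\perp}$, because any two of the $L_\alpha^\perp$ meet in $E^\perp$. Finally, $\one_{B(u)}=\sum_\alpha\one_{L_\alpha^\perp}-|X|\one_{E^\perp}$, which gives \eqref{eq:pencil}.
\end{proof}

We call such a block a \emph{pencil} of the subspaces $L_\alpha$. The choice of $\theta$ plays no role below.

\section{Constructing generalized plateaued functions with totally non-affine Walsh supports}
In this section, we apply Theorem \ref{thm:sum} to three types of blocks. By \eqref{eq:pencil}, a pencil contributes to $\chi_a(S_F)$ modulo $p^m$ only when $a$ lies in its span $E$. The spans of the blocks of type I cover every vector outside a subspace $H$ exactly once. The blocks of type III have span $H$ and deal with the remaining vectors. The blocks of type II fill the rest of the space.

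Let $s\geq 1$ and write $n-s=2m+\eps$ with $\eps\in\{0,1\}$. Assume that $\eps=0$ if $p^k=2$. Suppose that integers $d,e,J$ satisfy
\begin{gather}
d+e=m,\qquad 2+\eps\leq d\leq e,\qquad J\geq\max\{n-d,\ \eps p\},\label{eq:c0}\\
J+1\leq p^{d-1-2\eps}(p^s-1),\label{eq:c1}\\
2J<p^{e-2-\eps}.\label{eq:c2}
\end{gather}
Put $Q=p^d$, $q=p^e$ and $r=d+s-1-2\eps$. Let
\[
V_n=\F_Q\times Y_1\times Y_2\times\Pi\times\Pi'\times C,
\]
where $Y_1=Y_2=\F_q$, $\Pi=\F_p^{1+\eps}$, $\Pi'=\F_p^{2\eps}$ and $C=\F_p^r$. The dimensions add up to $2m+s+\eps=n$. We regard the factors as mutually orthogonal subspaces of $V_n$. Put $Z=\Pi+\Pi'+C$, and write vectors as $(x,y_1,y_2,z)$ with $z\in Z$. The subspaces
\[
H=\{x=0\},\qquad T=\{x=0,\ y_1=0\}
\]
have codimensions $d$ and $m$. Fix $\F_p$-linear maps $\pi:\F_q\to\F_Q$ and $\iota:\F_Q\to\F_q$, with $\pi$ surjective and $\iota$ injective.

\subsection{The blocks}
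Let $\mathcal{D}$ be the set of $\eps$-dimensional linear subspaces of $\Pi$, so that $|\mathcal{D}|=1+\eps p$. Choose pairwise disjoint sets $X_D\subseteq\F_Q$ $(D\in\mathcal{D})$, each of size
\[
N=(p-1)p^{d-1-\eps}.
\]
Note that $p\mid N$, and that the union $X$ of these sets has size $Q-Q/p^{1+\eps}$. Also partition $\F_q$ into sets $\Gamma_0,\dots,\Gamma_J$ with $|\Gamma_j|=p$ for $j\geq 1$. By \eqref{eq:c2}, $|\Gamma_0|=q-pJ$ is a positive multiple of $p$.

\begin{itemize}
\item \emph{Type I.} For $\beta\in\F_q$ and $D\in\mathcal{D}$, let $u_{\beta,D}$ be a pencil of the subspaces
\[
L_{\alpha,\beta}=\{\pi(y_1)=\alpha x,\ y_2=\beta\iota(x)\},\qquad\alpha\in X_D.
\]
For fixed $\beta$, any two of the $L_{\alpha,\beta}$ $(\alpha\in\F_Q)$ meet in $K=\{x=0,\ \pi(y_1)=0,\ y_2=0\}$. By dimension, they span $E_\beta=\{y_2=\beta\iota(x)\}$, which has codimension $e$. The support of $u_{\beta,D}$ is $\{x\neq 0,\ \pi(y_1)/x\in X_D,\ y_2=\beta\iota(x)\}$.

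\item \emph{Type II.} Let $R$ consist of $(0,0)$ and all pairs $(x,y_1)$ with $x\neq 0$ and $\pi(y_1)/x\notin X$. For $\tau\in R$, let $u_\tau$ be the indicator function of the coset $\{(x,y_1)=\tau\}$ of $T$. We have
\begin{equation}\label{eq:R}
|R|=1+(Q-1)q/p^{1+\eps}\leq Qq/p^{1+\eps}.
\end{equation}

\item \emph{Type III.} For $0\leq j\leq J$, let $u_j$ be a pencil of the subspaces
\[
M_\gamma=\{x=0,\ y_2=\gamma y_1\},\qquad\gamma\in\Gamma_j.
\]
Any two of them meet in $Z$ and span $H$. The support of $u_j$ is $\{x=0,\ y_1\neq 0,\ y_2/y_1\in\Gamma_j\}$.
\end{itemize}

The supports of these blocks partition $V_n$. All the subspaces $L_{\alpha,\beta}$, $T$ and $M_\gamma$ have codimension $m$ and contain $Z$. Hence every block $u$ has amplitude $p^{n-m}$ and satisfies $B(u)\subseteq Z^\perp$.

\subsection{The labels}
To each block $u_c$ we attach a \emph{label} $\Lambda_c$. It is a coset of an $\eps$-dimensional subspace of $Z$, and it will be the Walsh support of $f_c$. Let $D'_0,\dots,D'_{\eps p}$ be the $\eps$-dimensional linear subspaces of $\Pi'$, and put $D'_j=D'_0$ for $\eps p<j\leq J$.

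\begin{itemize}
\item \emph{Type III.} By \eqref{eq:c0}, $J\geq n-d-2\eps=r+\dim(Y_1+Y_2+\Pi)$. By \eqref{eq:c1}, $|C|\geq J+1+p^{d-1-2\eps}$. We can therefore choose distinct vectors $c_0,\dots,c_J\in C$ such that $c_0=0$ and $c_1,\dots,c_r$ is a basis of $C$. We can also choose a set $C_0\subseteq C$ of size $p^{d-1-2\eps}$ that contains none of them. Put $\rho_0=\dots=\rho_r=0$, and let $\rho_{r+1},\dots,\rho_J$ be vectors that span $Y_1+Y_2+\Pi$. Define
\[
\Lambda_j=\rho_j+c_j+D'_j,\qquad 0\leq j\leq J.
\]
Then $0\in\Lambda_0$, and the union of the $\Lambda_j$ spans $H$.

\item \emph{Type II.} The set $Y_2+\Pi'+C_0$ is the disjoint union of $q\cdot p^{\eps}\cdot p^{d-1-2\eps}=Qq/p^{1+\eps}$ cosets of $D'_0$. By \eqref{eq:R}, we can take distinct cosets among them as the labels $\Lambda_\tau$ $(\tau\in R)$.

\item \emph{Type I.} For $h\in\Pi'+C$, define $o(h)\in\Pi$ as follows. If the $C$-component of $h$ is $c_j$, then $o(h)$ is the $\Pi$-component of $\rho_j$. If it is none of the $c_j$, then $o(h)=0$. Every point of a label of type II or III has a $Z$-component of the form $o(h)+h$.

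Let $U\subseteq Y_1$ consist of $q/Q$ vectors that induce pairwise distinct linear forms on $\ker\pi$. Since $|U|\,|\Pi'+C|=qp^{s-1}\geq q$, there is an injection $\beta\mapsto(t_\beta,h_\beta)$ from $\F_q$ to $U\times(\Pi'+C)$. For $D\in\mathcal{D}$, choose a coset $D_\beta$ of $D$ in $\Pi$ that does not contain $o(h_\beta)$. Define
\[
\Lambda_{\beta,D}=t_\beta+h_\beta+D_\beta.
\]
\end{itemize}

\begin{lemma}\label{lem:disjoint}
The map $(c,w,b)\mapsto w+b$, where $c$ runs over the blocks, $w\in\Lambda_c$ and $b\in B(u_c)$, is injective.
\end{lemma}
\begin{proof}
Suppose that $w+b=w'+b'$ for two such triples $(c,w,b)$ and $(c',w',b')$. Since $b,b'\in Z^\perp$, the vectors $w$ and $w'$ have the same $Z$-component. If $c=c'$, then also $w-w'\in Z$, so $w=w'$ and $b=b'$. It remains to show that $c=c'$.

No point of a label of type I has a $Z$-component of the form $o(h)+h$. So either both blocks have type I or neither has. Among the labels of types II and III, the $C$-component $c_j$ occurs only in $\Lambda_j$. This leaves two cases.

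If both blocks have type II, then $w,w'\in T$ and $b,b'\in T^\perp$. Since $T\cap T^\perp=\{0\}$, we get $w=w'$. These labels are pairwise disjoint, so $c=c'$.

If $c=(\beta,D)$ and $c'=(\beta',D')$ have type I, then $h_\beta=h_{\beta'}$ and $t_\beta-t_{\beta'}=w-w'=b'-b\in K^\perp$. Thus $t_\beta$ and $t_{\beta'}$ induce the same form on $\ker\pi$, so they are equal. It follows that $\beta=\beta'$, $w=w'$ and $b=b'$. The sets $L_{\alpha,\beta}^\perp\setminus E_\beta^\perp$ $(\alpha\in\F_Q)$ are pairwise disjoint, and so are the sets $X_D$. Hence $D=D'$.
\end{proof}

\subsection{The main theorem}
For each block $u_c$, let $f_c=f_{\Lambda_c}+\gamma_c$, where $f_{\Lambda_c}$ is given by Lemma \ref{lem:label} and $\gamma_c\in\Z_{p^k}$ is arbitrary. Define $F:V_n\to\Z_{p^k}$ by
\begin{equation}\label{eq:F}
\zeta_{p^k}^{F}=\sum_c\zeta_{p^k}^{f_c}u_c.
\end{equation}

\begin{theorem}\label{thm:main}
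Under the conditions \eqref{eq:c0}--\eqref{eq:c2}, the function $F$ defined by \eqref{eq:F} is generalized $s$-plateaued, and
\begin{equation}\label{eq:nondiv}
\Delta_F(a)\notin p^{\lceil\frac{n+s}{2}\rceil}\Z[\zeta_p]\qquad\text{for all }a\neq 0.
\end{equation}
In particular, $S_F$ is totally non-affine.
\end{theorem}
\begin{proof}
We have $\lambda_c^2p^{s_c}=p^{2(n-m)+n-\eps}=p^{2n+s}$. By Lemma \ref{lem:disjoint} and Theorem \ref{thm:sum}, $F$ is generalized $s$-plateaued. Since $\lceil\frac{n+s}{2}\rceil=s+m+\eps$, equation \eqref{eq:auto} shows that \eqref{eq:nondiv} is equivalent to $p^{-\eps}\chi_a(S_F)\notin p^m\Z[\zeta_p]$.

Fix $a\neq 0$ and put $\xi_c=p^{-\eps}\chi_a(\Lambda_c)$. If $\langle a,\cdot\rangle$ is constant on $\Lambda_c$, then $\xi_c=\zeta_p^{\langle a,w\rangle}$ for any $w\in\Lambda_c$. Otherwise $\xi_c=0$. By \eqref{eq:pencil} and $\chi_a(T^\perp)=p^m\one_T(a)$, the following congruences hold modulo $p^m$:
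\[
\chi_a(B(u_{\beta,D}))\equiv-Nq\,\one_{E_\beta}(a),\qquad
\chi_a(B(u_\tau))\equiv 0,\qquad
\chi_a(B(u_j))\equiv-|\Gamma_j|Q\,\one_H(a).
\]
Moreover, $Nq=(p-1)p^{m-1-\eps}$ and
\[
\sum_{j=0}^J|\Gamma_j|\xi_j=q\xi_0+p\eta,\qquad\text{where }\eta=\sum_{j=1}^J(\xi_j-\xi_0).
\]
Substituting in \eqref{eq:sum} and using $Qq=p^m$, we obtain, modulo $p^m\Z[\zeta_p]$,
\begin{equation}\label{eq:key}
p^{-\eps}\chi_a(S_F)\equiv-(p-1)p^{m-1-\eps}\sum_{\beta:\,a\in E_\beta}\ \sum_{D\in\mathcal{D}}\xi_{\beta,D}-p^{d+1}\eta\,\one_H(a).
\end{equation}

\emph{Case 1: $a\notin H$.} The $x$-component of $a$ is nonzero, so $a$ lies in exactly one $E_\beta$. If $a$ is orthogonal to $\Pi$, then all $1+\eps p$ numbers $\xi_{\beta,D}$ equal $\zeta_p^{\langle a,t_\beta+h_\beta\rangle}$. If not, then exactly one $D\in\mathcal{D}$ is orthogonal to $a$, namely the kernel of $\langle a,\cdot\rangle$ on $\Pi$, and exactly one $\xi_{\beta,D}$ is nonzero. In both cases the right side of \eqref{eq:key} is the product of $p^{m-1-\eps}$, a root of unity and an integer prime to $p$. It does not lie in $p^m\Z[\zeta_p]$.

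\emph{Case 2: $a\in H$.} We first show that $\eta\neq 0$.

Suppose that $\xi_0=0$. Then $\eps=1$ and $a$ is not orthogonal to $D'_0$. Exactly one line of the plane $\Pi'$ is orthogonal to $a$, and it equals $D'_j$ for exactly one $j$, which satisfies $1\leq j\leq p$. Hence $\eta=\xi_j\neq 0$.

Suppose that $\xi_0\neq 0$. Then $\xi_0=1$, because $0\in\Lambda_0$. If $\eta=0$, then taking real parts gives $\xi_j=1$ for all $j$. This means that $a$ is orthogonal to every $\Lambda_j$, and therefore to $H$. But $H\cap H^\perp=\{0\}$ and $a\neq 0$, a contradiction.

Now assume that the left side of \eqref{eq:key} lies in $p^m\Z[\zeta_p]$. Then $p^{d+1}\eta\in p^{m-1-\eps}\Z[\zeta_p]$, so $\eta/p^{e-2-\eps}$ is a nonzero algebraic integer. Every conjugate of $\eta$ has modulus at most $2J$. By \eqref{eq:c2}, all conjugates of $\eta/p^{e-2-\eps}$ have modulus less than $1$. This is impossible, since their product is a nonzero integer. Thus \eqref{eq:nondiv} holds.

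Finally, if $a\neq 0$ were balanced or a linear structure, then \eqref{eq:auto} would give $\Delta_F(a)=0$ or $\Delta_F(a)=p^n\zeta_p^i$ for some $i$. Both are excluded by \eqref{eq:nondiv}.
\end{proof}

The constants $\gamma_c$ are free. So for $k\geq 2$ the function $F$ need not be a constant plus $p^{k-1}$ times a $p$-ary function. We next show that the conditions \eqref{eq:c0}--\eqref{eq:c2} can almost always be met.

\begin{theorem}\label{thm:range}
Let $p$ be a prime, $k\geq 1$, $n\geq 40$ and $1\leq s\leq n-2\log_p n-15$. Assume that $n+s$ is even if $p^k=2$. Then there is a generalized $s$-plateaued function from $V_n$ to $\Z_{p^k}$ whose Walsh support is totally non-affine.
\end{theorem}
\begin{proof}
Write $n-s=2m+\eps$ and put $J=\max\{n-1,p\}$. Let $d\geq 2+\eps$ be the least integer satisfying \eqref{eq:c1}, and let $e=m-d$. By Theorem \ref{thm:main}, it suffices to verify \eqref{eq:c2} and $d\leq e$.

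Suppose that $d=2+\eps$. The hypothesis on $s$ gives
\[
e-2-\eps=m-4-2\eps\geq\log_p n+\frac{7-5\eps}{2}\geq\log_p n+1.
\]
Hence $p^{e-2-\eps}\geq np>2J$, and in particular $e>d$.

Suppose that $d>2+\eps$. By minimality, $p^{d-2-2\eps}(p^s-1)\leq J$, so $p^{d+s-2-2\eps}\leq 2J$. Since $m+s=\frac{n+s-\eps}{2}\geq\frac n2$ and $n\geq 40$,
\[
p^{e-2-\eps}\cdot p^{d+s-2-2\eps}=p^{m+s-4-3\eps}\geq p^{\frac n2-7}>4\max\{n,p\}^2\geq 4J^2.
\]
Therefore $p^{e-2-\eps}>2J\geq p^{d+s-2-2\eps}$. This gives \eqref{eq:c2} and $e>d+s-\eps\geq d$.
\end{proof}

The invariant number of affine columns can also be prescribed.

\begin{corollary}\label{cor:nu}
Let $j\geq 0$, $n-j\geq 40$ and $1\leq s\leq n-j-2\log_p n-15$. Assume that $j$ and $n+s$ are even if $p^k=2$. Then there is a generalized $s$-plateaued function $f:V_n\to\Z_{p^k}$ with $\nu(f)=j$ and no nonzero linear structure.
\end{corollary}
\begin{proof}
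Take $F$ on $V_{n-j}$ from Theorem \ref{thm:range}. Take a generalized bent function $g$ on $\F_p^j$, for instance $\sum_i\kappa(y_i)$ with $\kappa$ as in the proof of Lemma \ref{lem:label}, or $y_1y_2+\dots+y_{j-1}y_j$ if $p^k=2$. The function $f(v,y)=F(v)+g(y)$ is generalized $s$-plateaued, and $\Delta_f(a,b)=p^j\Delta_F(a)\one_{\{0\}}(b)$. So $f$ has no nonzero linear structure, and $(a,b)$ is balanced exactly when $b\neq 0$. A subspace whose nonzero vectors are all balanced thus projects injectively into $\F_p^j$, and $\{0\}\times\F_p^j$ is such a subspace.
\end{proof}

The following two examples have $s=1$, where every support of the form \eqref{eq:old} gives $\nu(f)\geq n-p+1$.

\begin{example}\label{ex:boolean}
Let $p=2$, $k=s=1$ and $n=29$. The values $d=6$, $e=8$, $J=23$ satisfy \eqref{eq:c0}--\eqref{eq:c2}. The function $F$ is defined on $\F_{64}\times\F_{256}^2\times\F_2^7$ and has $256$ blocks of type I, $8065$ of type II and $24$ of type III. It is semi-bent, and $\Delta_F(a)$ is not divisible by $2^{15}$ for any $a\neq 0$.

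The choice $d=6$, $J=n-6$ works for all odd $n$ with $29\leq n\leq 37$, and the choice $d=7$, $J=32$ works for $n=39$. Together with Theorem \ref{thm:range}, this gives, for every odd $n\geq 29$, a semi-bent Boolean function none of whose derivatives in nonzero directions is balanced or constant.
\end{example}

\begin{example}
Let $p=3$, $s=1$ and $n=28$, so that $\eps=1$ and $m=13$. The values $d=6$, $e=7$, $J=22$ satisfy \eqref{eq:c0}--\eqref{eq:c2}. For every $k\geq 1$ we obtain a generalized $1$-plateaued function from $\F_3^{28}$ to $\Z_{3^k}$ with totally non-affine Walsh support.
\end{example}

\begin{remark}
In Example \ref{ex:boolean}, the indicator function of $S_F$ is a balanced Boolean function whose Walsh transform vanishes only at $0$. Boolean functions with a single Walsh zero were constructed by Carlet and Mesnager \cite{CM}; see also \cite{CMB}. The example shows that such a function can describe the Walsh support of a semi-bent function.
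\end{remark}

\section{Optimality of the range}
In this section, we show that the term $2\log_p n$ in Theorem \ref{thm:range} is necessary even for the weaker property of having no linear structure. For Boolean functions, the following bound is a consequence of Sanyal's theorem \cite{Sanyal}, up to the constant. To cover all $p$ and $k$, we use the standard device of passing to a polynomial in one variable (see e.g. \cite{FHKL}). We need Bernstein's inequality \cite{BE} in the following form: a real polynomial $P$ of degree at most $\ell$ satisfies $|P'(0)|\leq\ell\max_{|t|\leq 1}|P(t)|$.

\begin{theorem}\label{thm:bound}
Let $f:V_n\to\Z_{p^k}$ be generalized $s$-plateaued with $s<n$, and put $\sigma=p^{\frac{n-s}{2}}$. If $f$ has no nonzero linear structure, then $n\leq 6\sigma\lceil\log_2\sigma\rceil$.
\end{theorem}
\begin{proof}
By \eqref{eq:auto}, $S_f$ spans $V_n$. After a linear change of variables, we may assume that $V_n=\F_p^n$ and that $S_f$ contains the unit vectors $e_1,\dots,e_n$. In the expansion of $\zeta_{p^k}^{f(x)}$ in the characters $\zeta_p^{w\cdot x}$, there are $\sigma^2$ nonzero coefficients, each of modulus $1/\sigma$. Hence the real part or the imaginary part of $\zeta_{p^k}^f$ is a real function $g(x)=\sum_wg_w\zeta_p^{w\cdot x}$ with
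\[
|g|\leq 1,\qquad\sum_w|g_w|\leq\sigma,\qquad\sum_{i=1}^n|g_{e_i}|\geq\frac{n}{2\sigma}.
\]
Choose $\omega_i\in\mathbb{C}$ with $|\omega_i|=1$ and $\omega_i\overline{g_{e_i}}=|g_{e_i}|$. The function $\phi_i(x)=\mathrm{Re}(\omega_i\zeta_p^{x_i})$ has mean zero and satisfies $|\phi_i|\leq 1$. Define the real polynomial
\[
P(t)=p^{-n}\sum_{x\in\F_p^n}g(x)\prod_{i=1}^n(1+t\phi_i(x)).
\]
For $|t|\leq 1$ the product is nonnegative and has mean $1$, so $|P(t)|\leq 1$. Also,
\[
P'(0)=\sum_{i=1}^n\mathrm{Re}(\omega_i\overline{g_{e_i}})=\sum_{i=1}^n|g_{e_i}|\geq\frac{n}{2\sigma}.
\]
The term $g_w\zeta_p^{w\cdot x}$ contributes to $P$ a single monomial, whose degree is the Hamming weight of $w$ and whose coefficient has modulus at most $|g_w|$. So the moduli of the coefficients of $P$ sum to at most $\sigma$.

Let $\ell=\lceil\log_2\sigma\rceil\geq 1$, and let $P_\ell$ be the part of $P$ of degree at most $\ell$. For $|t|\leq\frac12$ we have $|P_\ell(t)|\leq 1+\sigma2^{-\ell-1}\leq\frac32$. Bernstein's inequality for $P_\ell(t/2)$ gives $P'(0)\leq 3\ell$. Hence $n\leq 6\sigma\ell$.
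\end{proof}

\begin{corollary}\label{cor:threshold}
For $n\geq 40$, let $\delta_{p,k}(n)$ be the least value of $n-s$ among the generalized $s$-plateaued functions from $V_n$ to $\Z_{p^k}$, $s<n$, whose Walsh supports are totally non-affine. Then
\[
2\log_p n-2\log_p(6\lceil\log_2 n\rceil)\leq\delta_{p,k}(n)<2\log_p n+17.
\]
\end{corollary}
\begin{proof}
For the upper bound, apply Theorem \ref{thm:range} with $n-s$ the least even integer that is at least $2\log_p n+15$. Since $n\geq 40$, this choice has $s\geq 1$. The lower bound is clear if $\sigma\geq n$. If $\sigma<n$, then Theorem \ref{thm:bound} gives $\sigma\geq n/(6\lceil\log_2 n\rceil)$.
\end{proof}

\section{Conclusion}
We have studied the problem of Hod\v{z}i\'{c} \emph{et al.} on affine columns in a form that is invariant under equivalence.

(1) Theorem \ref{thm:sum} extends the generalized indirect sum of \cite{WangFu} to blocks with overlapping spectra, and it determines the autocorrelation of the resulting function.

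(2) Theorems \ref{thm:main} and \ref{thm:range} give generalized $s$-plateaued functions with totally non-affine Walsh supports for all $p$ and $k$, all $n\geq 40$ and all admissible $s$ with $1\leq s\leq n-2\log_p n-15$. By Proposition \ref{prop:old}, these functions are not equivalent to any function from Theorems 2, 4 or 5 of \cite{WangFu}, nor to any from Theorem 3 of \cite{WangFu} when $n\geq p^s$.

(3) By Corollary \ref{cor:threshold}, the least possible value of $n-s$ is $(2+o(1))\log_p n$ for fixed $p$.

Two cases are left open. One is that of small $n$. The other is the window of $O(\log\log n)$ values of $s$ between the construction and the nonexistence bound. In the Boolean case, removing the logarithmic factor from Sanyal's theorem would reduce this window to a bounded number of values.

\end{document}
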